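\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Koz}{\mathsf{Koz}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\at}{\mathsf{at}}

\title{A Completeness Dichotomy for Coalgebraic $\mu$-Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Completeness theorems in coalgebraic modal logic reduce a question about whole
models to a question about a single transition step. For fixpoint logics, this
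reduction has so far been achieved only under sufficient conditions. We give an
exact one. Take a finite, or more generally locally finite, set of monotone
modalities with a one-step complete axiomatisation. We show that adding the
Kozen--Park axiom and rule yields a complete system for the $\mu$-calculus if
and only if the one-step logic has a monotone interpolation property. If this
property fails, then no finite set of further axioms restores completeness, and
this half of the result holds for arbitrary sets of monotone modalities. For
instance, the $\mu$-calculus over Kripke frames with at most $n$ successors per
state is finitely axiomatisable with Kozen's rules precisely when $n\le2$.
\end{abstract}

\noindent The guiding idea of coalgebraic modal logic is that the properties of
a logic can be read off from its \emph{one-step logic}, which has a single layer
of modal operators and speaks about a single transition. A one-step complete set
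of axioms is weakly complete for the full modal language
\cite{Pattinson03,Schroder07}. Schr\"oder and Pattinson \cite{SP09} carried this
idea on to strong completeness. They found conditions on the one-step logic and
on the type functor that guarantee a canonical model, and they traced several
failures of compactness to violations of these conditions. One of their motives
was to allow infinite sets of assumptions about the long-term behaviour of a
system.

The finitary way of describing such behaviour is by fixpoints. Compactness is
then lost, and even weak completeness becomes difficult. The standard proof
system adds an unfolding axiom and Park's induction rule to the modal axioms. It
was proposed for Kripke semantics by Kozen \cite{Kozen83} and proved complete by
Walukiewicz \cite{Wal00}. Schr\"oder and Venema \cite{SV18} proved it complete
for a class of flat coalgebraic fixpoint logics, and posed the problem of
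extending this to the full coalgebraic $\mu$-calculus \cite{CKP11}. The
strongest generic results are due to Enqvist, Seifan and Venema
\cite{ESV16,ESV19}. They show that the system is complete whenever the
modalities admit a \emph{disjunctive basis}, a system of normal forms for
one-step formulas, and they apply this to the graded and the monotone
$\mu$-calculus. To our knowledge, no necessary condition has been published.
Thus it was not clear whether disjunctive normal forms are a feature of the
known proof or of the problem.

We show that they are a feature of the problem. We isolate an interpolation
property of the one-step logic and prove that the Kozen--Park system is
incomplete for \emph{every} set of monotone modalities that lacks it. Moreover,
the system then stays incomplete after adding all valid formulas up to any given
size as axiom schemes. Conversely, for locally finite sets of modalities, the
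property yields a disjunctive basis for an auxiliary functor, and completeness
follows with the help of the theorem of Enqvist, Seifan and Venema. Local
finiteness holds whenever there are finitely many modalities or the functor
preserves finite sets. For all these logics we obtain a dichotomy: the
Kozen--Park system is either complete as it stands or cannot be completed by
finitely many axioms.

Most of the work lies in the negative half. From a failure of interpolation we
build a neighbourhood model in which some states have a transition structure
that does not exist for the given functor. These states refute a valid formula.
An argument with an idempotent ultrafilter shows that no formula can tell their
successors apart, so that the modal axioms do not notice the defect. A
pigeonhole argument shows that short valid formulas do not notice it either.

The criterion is easy to apply, and it fails for some very tame logics. One of
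them is the logic of Kripke frames with at most three successors per state,
which meets all hypotheses of the canonical model theorem of \cite{SP09}.

\section{Preliminaries and Notation}

We fix a functor $T:\mathbf{Set}\to\mathbf{Set}$ with $T1\ne\emptyset$ and a set
$\Lambda$ of modal operators. Each $n$-ary $L\in\Lambda$ is interpreted by a
\emph{monotone predicate lifting}. This is a relation $t\models L(\bar A)$
between elements $t\in TX$ and $n$-tuples $\bar A$ of subsets of $X$ that is
preserved when the sets are enlarged, and is natural: $Tg(t)\models L(\bar A)$
iff $t\models L(g^{-1}[\bar A])$. Operations on tuples are taken componentwise.
The \emph{dual} of $L$ is $\neg L\neg$. For $\Lambda_0\subseteq\Lambda$ we write
$\Lambda_0^\pm$ for $\Lambda_0$ together with the duals.

\begin{defi}
An \emph{atom over $X$} is an expression $L(\bar A)$ with $L\in\Lambda^\pm$ and
$\bar A$ a tuple of subsets of $X$. A \emph{one-step formula over $X$} is a
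boolean combination of atoms. It is \emph{positive} if it uses only
$\wedge,\vee,\top,\bot$. The \emph{theory} of $t\in TX$ is the set of atoms that
it satisfies, and $\Th(X)$ is the set of all such theories. We call $\Lambda$
\emph{locally finite} if $\Th(X)$ is finite for all finite $X$.
\end{defi}

A \emph{rank-1 formula} is a boolean combination of formulas $L(\bar\pi)$ with
$\bar\pi$ propositional. Substituting subsets of $X$ for its variables yields a
one-step formula over $X$. We fix a set $\Ax$ of rank-1 axioms that is
\emph{one-step sound and complete}. That is, all instances of $\Ax$ over a set
$X$ hold at all $t\in TX$, and for finite $X$, every one-step formula that holds
at all $t\in TX$ follows propositionally from such instances. A set $\Ax$ of
this kind always exists \cite{Schroder07}.

The formulas of the \emph{coalgebraic $\mu$-calculus} are given by
\[
\chi::=p\mid\bot\mid\neg\chi\mid\chi\wedge\chi\mid L(\chi_1,\dots,\chi_n)\mid\mu p.\,\chi ,
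\]
where $p$ occurs only positively in the body of $\mu p.\,\chi$. They are
interpreted in $T$-coalgebras $\gamma:C\to TC$ with a valuation. A state $c$
satisfies $L(\bar\chi)$ if $\gamma(c)$ satisfies $L$ applied to the extensions
of the $\bar\chi$, and $\mu$ denotes the least fixpoint. A formula is
\emph{valid} if it holds at all states of all such models. The components of a
simultaneous least fixpoint are definable by nesting, using Beki\'c's principle.
The \emph{size} of a formula is the number of subformula occurrences in its
negation normal form, which is unchanged by negation.

\begin{defi}
Let $\Theta$ be a set of formulas. The axioms of $\Koz(\Theta)$ are all
substitution instances of tautologies and of members of $\Ax\cup\Theta$, and all
formulas $\chi[\mu p.\chi/p]\to\mu p.\chi$. Its rules are modus ponens,
\[
\frac{\chi_1\to\chi_1'\quad\cdots\quad\chi_n\to\chi_n'}{L(\bar\chi)\to L(\bar\chi')}
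\qquad\text{and}\qquad
\frac{\chi[\chi'/p]\to\chi'}{\mu p.\chi\to\chi'} .
\]
The \emph{Kozen--Park system} is $\Koz=\Koz(\emptyset)$. A system is
\emph{complete} if it derives all valid formulas.
\end{defi}

We also use \emph{neighbourhood models} for subsets
$\Lambda_0\subseteq\Lambda$. Such a model is a set $W$ with a valuation and an
arbitrary monotone operation $(\Pow W)^n\to\Pow W$ for each $n$-ary
$L\in\Lambda_0$. Here the fixpoint axiom holds everywhere, and the three rules
preserve truth at all points. The instances of $\Ax\cup\Theta$ may fail.

Truth of a formula in negation normal form is described by the usual
\emph{evaluation game} between Eloise and Abelard \cite{CKP11}. Its positions
are pairs of a subformula occurrence and a point. At $(L(\bar\chi),w)$, Eloise
chooses a tuple $\bar Z$ such that $L(\bar Z)$ holds at $w$. Abelard then
chooses $j$ and $w'\in Z_j$, and play continues at $(\chi_j,w')$. All other
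moves leave the point unchanged. A player who cannot move loses, and infinite
plays are decided by a parity condition on the subformulas. We need the standard
signatures for parity games \cite{SE89,EJ91,Wal02}, ordered lexicographically,
in the following form.

\begin{fact}\label{fact:sig}
For each evaluation game there are a positional strategy $f$ for Eloise and a
map $\sig$ from positions to a well-ordered set with top element $\infty$, with
the following properties. A position is winning for Eloise iff its signature is
below $\infty$. The strategy $f$ wins from every such position, even if between
moves the current position may be \emph{exchanged} for one with the same
subformula and no larger signature.
\end{fact}

\section{The Interpolation Criterion}

Let $X,Y$ be finite sets. A relation $R\subseteq X\times Y$ is \emph{full} if
its projections $\pi_1:R\to X$ and $\pi_2:R\to Y$ are surjective. For a positive
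one-step formula $\vartheta$ over $X$, let $R[\vartheta]$ be the formula over
$Y$ obtained by replacing every argument $A$ with its image $R[A]$.

\begin{defi}
Let $R$ be full, and let $\varphi$ and $\psi$ be positive one-step formulas over
$X$ and $Y$ respectively. They are \emph{incompatible over $R$} if no $r\in TR$
satisfies both $T\pi_1(r)\models\varphi$ and $T\pi_2(r)\models\psi$. An
\emph{interpolant} is a positive one-step formula $\vartheta$ over $X$ such that
$\varphi$ entails $\vartheta$ and $R[\vartheta]\wedge\psi$ is unsatisfiable. We
say that $\Lambda$ has \emph{monotone one-step interpolation} if every
incompatible pair has an interpolant.
\end{defi}

If $X$ and $Y$ consist of the truth assignments to two sets of variables, and
$R$ is agreement on the shared variables, then $R[\vartheta]$ depends on the
shared variables only. This case is Craig interpolation for one-step formulas,
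studied by Seifan, Schr\"oder and Pattinson \cite{SSP17}.

The property has a model-theoretic form in terms of the
$\Lambda$-bisimulations of Gor\'in and Schr\"oder \cite{GS13}. For $t\in TX$ and
$s\in TY$, write $t\sim_R s$ \emph{for $\Lambda_0$} if $t\models L(\bar A)$
implies $s\models L(R[\bar A])$ for all $L\in\Lambda_0^\pm$ and all $\bar A$.
Since $R[X\setminus R^{-1}[B]]\subseteq Y\setminus B$, passing to duals shows
that $t\sim_Rs$ implies $s\sim_{R^{-1}}t$. An \emph{amalgam} of $t$ and $s$ is
an $r\in TR$ such that $T\pi_1(r)$ has the same theory as $t$ and $T\pi_2(r)$
has the same theory as $s$.

\begin{lem}\label{lem:amalg}
\begin{enumerate}
\item An incompatible pair $\varphi,\psi$ has no interpolant iff for every
finite $\Lambda_0\subseteq\Lambda$ there are $t\models\varphi$ and
$s\models\psi$ with $t\sim_Rs$ for $\Lambda_0$.
\item A locally finite $\Lambda$ has monotone one-step interpolation iff $t$ and
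$s$ have an amalgam whenever $R$ is full and $t\sim_Rs$ for $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $\vartheta$ be an interpolant with operators in $\Lambda_0^\pm$. If
$t\models\varphi$ and $t\sim_Rs$ for $\Lambda_0$, then $s\models R[\vartheta]$,
so $s\not\models\psi$. Conversely, suppose that there are no such $t,s$ for
$\Lambda_0$. For each $t\models\varphi$, form the conjunction of the
$\Lambda_0^\pm$-atoms true at $t$. The disjunction of these finitely many
formulas is an interpolant.

2. There are finitely many theories over $X$ and $Y$. Hence each is defined by a
positive formula, and $\sim_R$ for $\Lambda$ coincides with $\sim_R$ for some
finite $\Lambda_0$. Now apply 1.
\end{proof}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item If $\Lambda$ is locally finite and has monotone one-step interpolation,
then $\Koz$ is complete.
\item If $\Lambda$ does not have monotone one-step interpolation, then
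$\Koz(\Theta)$ is incomplete for every set $\Theta$ of valid formulas of bounded
size.
\end{enumerate}
\end{thm}

\noindent The two parts are proved in the next two sections. Together they give
the dichotomy.

\begin{cor}\label{cor:main}
For locally finite $\Lambda$, the following are equivalent.
\begin{enumerate}
\item The Kozen--Park system is complete.
\item Some extension of it by finitely many valid axiom schemes is complete.
\item $\Lambda$ has monotone one-step interpolation.
\end{enumerate}
\end{cor}

\section{Completeness Via Supports}

We first recall the theorem on which this half rests. Let $T'$ be a functor with
a set of monotone predicate liftings closed under duals. A negation-free rank-1
formula $\alpha$ in variables from $V$ is evaluated at pairs $(\xi,g)$, where
$\xi\in T'Z$ and $g:Z\to\Pow V$ is a \emph{marking}. It is \emph{disjunctive} if
whenever $(\xi,g)\models\alpha$, there are a surjection $c:Z'\to Z$ and a pair
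$(\xi',g')\models\alpha$ over $Z'$ such that $T'c(\xi')=\xi$,
$g'(z)\subseteq g(c(z))$ and $|g'(z)|\le1$ for all $z\in Z'$. A
\emph{disjunctive basis} assigns to each $V$ a set $\mathsf D(V)$ of disjunctive
formulas that contains $\top$, is closed under finite disjunctions, and
satisfies two laws.
\begin{itemize}
\item[(D1)] Each negation-free formula $L(\bar\pi)$ in variables from a finite
set $V$ is equivalent to a member of $\mathsf D(\Pow V)$, where a variable
$B\subseteq V$ is read as $\bigwedge B$.
\item[(D2)] The conjunction of a member of $\mathsf D(V)$ and a member of
$\mathsf D(V')$ is equivalent to a member of
$\mathsf D((V\times V')\cup V\cup V')$, where $(v,v')$ is read as $v\wedge v'$.
\end{itemize}

\begin{thm}[Enqvist, Seifan and Venema \cite{ESV19}; see also \cite{EV19}]\label{thm:esv}
If there is a disjunctive basis, then the Kozen--Park system over any one-step
sound and complete axiomatisation is complete for $T'$-coalgebras.
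\end{thm}

The functor $T$ itself need not admit a disjunctive basis. We pass to theories
and add an explicit support, which is later eliminated by reading it as a global
modality. This device is adapted from the treatment of the monotone
$\mu$-calculus in \cite{ESV19}. By naturality, $\Th$ is a functor. Put
\[
MZ=\{(S,\theta)\mid S\subseteq Z\text{ finite and non-empty},\ \theta\in\Th(S)\},
\]
where a map $c$ sends $(S,\theta)$ to $c[S]$ together with the image of $\theta$
under $c|_S$. Let $(S,\theta)\models L(\bar A)$ iff $L(\bar A\cap S)\in\theta$.
We add an operator $\Diamond$, with dual $\Box$, such that
$(S,\theta)\models\Diamond A$ iff $A\cap S\ne\emptyset$. These are monotone
predicate liftings for $M$.

\begin{lem}\label{lem:basis}
If $\Lambda$ is locally finite and has monotone one-step interpolation, then
$(\Lambda\cup\{\Diamond\})^\pm$ has a disjunctive basis over $M$.
\end{lem}

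\begin{proof}
The functor $M$ preserves finite sets. For $\alpha=(S,\theta)\in MV$ put
\[
\nabla\alpha=\bigwedge_{v\in S}\Diamond v\ \wedge\ \Box\bigvee S\ \wedge
\bigwedge_{L(B_1,\dots,B_n)\in\theta}L\Big(\bigvee B_1,\dots,\bigvee B_n\Big).
\]
Since $M\Pow S$ is finite, finitely many of the conjuncts suffice. For a marking
$g:Z\to\Pow V$ let $E_g=\{(v,z)\mid v\in g(z)\}$. We claim that
\begin{equation}\label{eq:nabla}
(\xi,g)\models\nabla\alpha\quad\text{iff}\quad
\text{some }\gamma\in ME_g\text{ projects to }\alpha\text{ and to }\xi .
\end{equation}
Let $\xi=(S',\theta')$ and $R=E_g\cap(S\times S')$. The left-hand side says that
$R$ is full between $S$ and $S'$ and that $\theta\sim_R\theta'$. By
Lemma~\ref{lem:amalg} there is an amalgam, and $R$ together with its theory is
the required $\gamma$. Conversely, such a $\gamma$ satisfies $\nabla\alpha$
under the marking $(v,z)\mapsto\{v\}$. So $(\xi,g)$ satisfies $\nabla\alpha$ by
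monotonicity and naturality.

The same marking, extended by $\emptyset$ to $E_g+Z$, shows that $\nabla\alpha$
is disjunctive. Let $\mathsf D(V)$ consist of the finite disjunctions of $\top$
and formulas $\nabla\alpha$.

For (D1), take the disjunction of the $\nabla\alpha$ such that
$\alpha\in M\Pow V$ satisfies $L(\bar\pi)$ under the identity marking. If
$(\xi,g)\models L(\bar\pi)$, then $\alpha=Mg(\xi)$ gives a true disjunct. The
converse follows from \eqref{eq:nabla} and monotonicity.

For (D2) it suffices to treat $\nabla\alpha\wedge\nabla\beta$, with $V,V'$
finite. Take the disjunction of the $\nabla\gamma$ such that
$\gamma\in M(V\times V')$ projects to $\alpha$ and $\beta$. By \eqref{eq:nabla},
each disjunct implies $\nabla\alpha\wedge\nabla\beta$. Conversely, let $(\xi,g)$
satisfy this conjunction. Apply \eqref{eq:nabla} to $\alpha$. The resulting
element satisfies $\nabla\beta$ under the marking $(v,z)\mapsto g(z)$, so we can
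apply \eqref{eq:nabla} again. This gives an element over the triples $(v,v',z)$
with $v,v'\in g(z)$ that projects to $\alpha$, $\beta$ and $\xi$. Its image in
$M(V\times V')$ gives a true disjunct.
\end{proof}

Let $\mathbb A$ be the Lindenbaum algebra of $\Koz$. Every $\Lambda$-formula has
a value under every valuation in $\mathbb A$, with $\mu$ denoting the least
prefixpoint. Define $\Diamond a=\top$ for $a\ne\bot$, and $\Diamond\bot=\bot$.

\begin{lem}\label{lem:global}
All least prefixpoints needed to evaluate $(\Lambda\cup\{\Diamond\})$-formulas
exist in $\mathbb A$.
\end{lem}

\begin{proof}
We show by induction on $\chi$ that its value under a valuation $v$ exists and
has the form $\chi'(v,h(v))$. Here $\chi'$ is a $\Lambda$-formula with $k$
further variables, all occurring positively, and $h$ maps valuations into
$\{\bot,\top\}^k$. Moreover, if $\chi$ is positive (negative) in a variable,
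then so is $\chi'$, and $h$ is monotone (antitone) in it.

For conjunction and for operators in $\Lambda$, concatenate the maps $h$. For
negation, negate $\chi'$, its further variables, and $h$. For $\Diamond\chi$,
take a single further variable and let $h$ be the value of $\Diamond\chi$.

For $\mu p.\chi$, fix $v$ and regard $\chi'$ and $h$ as functions of the value
$a$ of $p$. For $w\in\{\bot,\top\}^k$ let $a_w$ be the least prefixpoint of
$a\mapsto\chi'(a,w)$. Let $w_0$ be the least fixpoint of the monotone map
$w\mapsto h(a_w)$. Then $a_{w_0}$ is a fixpoint of $a\mapsto\chi'(a,h(a))$.
Suppose that $\chi'(a,h(a))\le a$, and put $w=h(a)$. Then $a_w\le a$, so
$h(a_w)\le w$, so $w_0\le w$ and $a_{w_0}\le a$. Thus $a_{w_0}$ is the least
prefixpoint. It has the required form, with the formula $\mu p.\chi'$ and the
map $v\mapsto w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.1]
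Let $\chi$ be a valid $\Lambda$-formula. Realising each theory by an element of
$T$ turns an $M$-coalgebra into a $T$-coalgebra with the same interpretation of
$\Lambda$. So $\chi$ is valid over $M$. By Lemma~\ref{lem:basis} and
Theorem~\ref{thm:esv}, $\chi$ is derivable in the Kozen--Park system whose modal
axioms are all rank-1 formulas that are one-step sound for $M$.

We check that each such axiom has value $\top$ in $\mathbb A$ under every
valuation. Let $X$ be the set of atoms of the finite boolean subalgebra
generated by the values of its variables, and identify this subalgebra with
$\Pow X$. Let $U$ be an ultrafilter of $\mathbb A$. By one-step completeness of
$\Ax$, some $t\in TX$ agrees with $U$ on the finitely many expressions
$L(\bar A)$, $L\in\Lambda$, that arise from the axiom. Let $\theta$ be the
theory of $t$. Then $(X,\theta)\in MX$ agrees with $U$ on these expressions and
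also on all $\Diamond A$. So the value of the axiom lies in $U$.

By Lemma~\ref{lem:global}, the fixpoint axiom and the rules are sound in
$\mathbb A$ as well. Hence $\chi$ has value $\top$ under the canonical
valuation, which means that $\Koz$ derives $\chi$.
\end{proof}

\section{Incompleteness Via Hidden Amalgams}\label{sec:neg}

We now prove Theorem~\ref{thm:main}.2. Fix formulas $\varphi,\psi$ that are
incompatible over a full relation $R\subseteq X\times Y$ and have no
interpolant. We may assume that $X$ and $Y$ are disjoint. They are non-empty,
since for $R=\emptyset$ the formula $\varphi$ would be an interpolant. Fix
$N\ge1$ such that all members of $\Theta$ have size less than $2^N$.

\subsection{A valid formula}

We first need a way of reading individual successors of a state. Call $d\in D$
\emph{essential} for $e\in TD$ if adding $d$ to one argument of some atom
changes the truth value of that atom at $e$.

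\begin{lem}
For some finite set $D$, some $e\in TD$ has two essential points.
\end{lem}

\begin{proof}
Suppose not. Let $\Lambda_0$ be finite and contain the operators of $\varphi$
and $\psi$, and take $t\sim_Rs$ as in Lemma~\ref{lem:amalg}.1. Choose $x\in X$
and $y\in Y$ such that all other points are inessential for $t$ and $s$
respectively. Since $R$ is full, the images of $t$ and $s$ in $T1$ agree on all
$\Lambda_0$-atoms. Let $t_0$ be the image of $t$. On $\Lambda_0$-atoms, $t$ and
$s$ then behave like the images of $t_0$ under the maps $1\to X$ and $1\to Y$
that select $x$ and $y$.

If $(x,y)\in R$, the image of $t_0$ under the map $1\to R$ that selects $(x,y)$
contradicts incompatibility. If $(x,y)\notin R$, apply $t\sim_Rs$ to arguments
$\emptyset$ and $\{x\}$. This shows that every $\Lambda_0$-atom true at $t_0$
stays true when all its arguments are made empty. So the truth values of these
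atoms do not depend on the arguments, and any map $1\to R$ gives the
contradiction.
\end{proof}

Fix such $D$ and $e$, and call the two essential points $0$ and $1$. Take a
variable $c_d$ for each $d\in D$, and put $c_B=\bigvee_{d\in B}c_d$. For
$d\in\{0,1\}$, choose an atom $L(B_1,\dots,B_n)$ that is false at $e$ and
becomes true when $d$ is added to $B_j$. Define
\[
\bigcirc_d\chi=L(c_{B_1},\dots,c_{B_j}\vee(c_d\wedge\chi),\dots,c_{B_n}),
\qquad
\at_h\chi=\bigcirc_1^{\,h-1}\bigcirc_0\chi\quad(h\ge1).
\]
These operations are monotone. In our model, $\at_h$ will read the $h$-th entry
of a list.

Call the elements of $X\cup Y$ \emph{labels}. A \emph{conflict} is a pair of
distinct labels that does not consist of some $x$ and $y$ with $(x,y)\in R$.
Enumerate the conflicts, each in one order, as $(\lambda_h,\lambda_h')$ for
$h=1,\dots,m$. Put $\beta_h=0$ if both labels lie in $X$, and $\beta_h=1$
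otherwise. Let $I=\{0,1\}^N$. For $i\in I$ and a bit $\beta$, let $i\beta\in I$
result from $i$ by deleting the first bit and appending $\beta$. When elements
of $I$ serve as positions in a list, we identify them with $1,\dots,2^N$.

Take variables $p,q$, and variables $P_i,Q_i$ for $i\in I$. For each label
$\lambda$ put
\[
u^i_\lambda=\bigwedge_{h:\ \lambda=\lambda_h}\at_h\,\at_{i\beta_h}P_{i\beta_h}\ \wedge
\bigwedge_{h:\ \lambda=\lambda_h'}\neg\,\at_h\,\at_{i\beta_h}\neg Q_{i\beta_h}.
\]
Let $\varphi[u^i]$ and $\psi[u^i]$ result from $\varphi$ and $\psi$ by replacing
each argument $A$ with $\bigvee_{\lambda\in A}u^i_\lambda$. The system
\begin{equation}\label{eq:system}
P_i=(p\wedge q)\vee(\neg p\wedge\varphi[u^i]),\qquad
Q_i=(p\wedge\neg q)\vee(\neg p\wedge\psi[u^i])\qquad(i\in I)
\end{equation}
is positive in all $P_j,Q_j$. Let the formulas $P_i^\mu,Q_i^\mu$ define its
least solution, and put
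\[
\delta=\bigwedge_{i\in I}\neg(P_i^\mu\wedge Q_i^\mu).
\]

\begin{lem}
The formula $\delta$ is valid.
\end{lem}

\begin{proof}
Let $(C,\gamma)$ be a $T$-coalgebra with a valuation. We show by transfinite
induction that $P_j\cap Q_j=\emptyset$ for all $j$ at every stage of the
approximation of the least solution. Only successor stages need an argument. So
suppose that all these intersections are empty, and fix $i$.

By monotonicity of the $\at_h$, the formulas $u^i_{\lambda_h}$ and
$u^i_{\lambda'_h}$ have disjoint extensions for every $h$. As $R$ is full, there
is a map $g:C\to R$ such that $\pi_1g(c)=x$ whenever $c$ satisfies $u^i_x$, and
$\pi_2g(c)=y$ whenever $c$ satisfies $u^i_y$. If some state $c$ satisfied
$\varphi[u^i]\wedge\psi[u^i]$, then by monotonicity and naturality
$Tg(\gamma(c))\in TR$ would contradict incompatibility. So the two right-hand
sides in \eqref{eq:system} are disjoint.
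\end{proof}

Suppose for a contradiction that $\delta$ has a derivation in $\Koz(\Theta)$.
Let $\Lambda_0$ be the finite set of operators occurring in it. From now on, all
formulas and the relation $\sim$ refer to $\Lambda_0$. We construct a
neighbourhood model $W$ in which $\delta$ fails although all instances of
$\Ax\cup\Theta$ hold everywhere.

\subsection{The model}

By Lemma~\ref{lem:amalg}.1, choose $t\models\varphi$ and $s\models\psi$ with
$t\sim_Rs$. We invent an amalgam $\rho$ for them, which is not an element of
$TR$. For $L\in\Lambda_0$ and a tuple $\bar C$ of subsets of $R$, let
$\rho\models L(\bar C)$ iff
\[
\pi_1^{-1}[\bar A]\subseteq\bar C\text{ for some }\bar A\text{ with }t\models L(\bar A),
\quad\text{or}\quad
\pi_2^{-1}[\bar B]\subseteq\bar C\text{ for some }\bar B\text{ with }s\models L(\bar B).
\]
The inclusion $\pi_2^{-1}[B]\subseteq\pi_1^{-1}[A]$ says that
$R^{-1}[B]\subseteq A$. Since $R$ is full and $s\sim_{R^{-1}}t$, it follows that
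\begin{equation}\label{eq:rho}
\rho\models L(\pi_1^{-1}[\bar A])\iff t\models L(\bar A),
\qquad\text{and symmetrically}\qquad
\rho\models L(\pi_2^{-1}[\bar B])\iff s\models L(\bar B).
\end{equation}
By complementation this extends to the duals. In particular,
$\rho\sim_{\pi_1}t$ and $\rho\sim_{\pi_2}s$.

The \emph{letters} of index $i\in I$ are $\la_i$, $\lb_i$ and $*_i$. A
\emph{row} is a list of $2^N$ letters whose $j$-th entry has index $j$. An
\emph{array} is a list of $m$ rows. A \emph{shape} is a letter, or a final
segment of a row or of an array. We write $\tau\sqsubseteq\sigma$, and say that
$\sigma$ \emph{refines} $\tau$, if $\tau$ results from $\sigma$ by replacing
some letters with the $*$ of the same index.

For a set $\Gamma$ of labels we define an array $\sigma^i_\Gamma$. Its entry in
row $h$ and column $j=i\beta_h$ is $\la_j$ if $\Gamma$ contains $\lambda_h$ but
not $\lambda'_h$, and $\lb_j$ if $\Gamma$ contains $\lambda_h'$ but not
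$\lambda_h$. If $\Gamma$ contains both, we call this entry \emph{double} and
leave it unspecified for now. All other entries are $*$'s. The arrays
$\sigma^i_x$, $\sigma^i_y$ and $\sigma^i_{xy}$ belonging to $\{x\}$, $\{y\}$ and
$\{x,y\}$ with $(x,y)\in R$ have no double entries.

Fix an idempotent ultrafilter $\uf$ on the positive integers, and read `almost
all' as referring to $\uf$. It is non-principal and has the following property
\cite[Lemma~4.14]{HS12}. Every $K\in\uf$ has a subset $K^\star\in\uf$ such that
for each $k\in K^\star$ we have $k+k'\in K^\star$ for almost all $k'$.

The points of $W$ are the triples $(\sigma,n,d)$ of a shape, a \emph{level}
$n\in\mathbb N$ and a \emph{colour} $d\in D$. The variable $c_d$ holds at the
points of colour $d$. The variable $p$ holds at the letters $\la_i,\lb_i$ of
level $0$, and $q$ holds at the letters $\la_i$ of level $0$. All other
variables are false. A point \emph{has structure $r$ along} $g:J\to W$, where
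$r\in TJ$, if $L(\bar Z)$ holds at it exactly when
$r\models L(g^{-1}[\bar Z])$. The operators are interpreted as follows,
independently of the colour of the point.
\begin{itemize}
\item A list at level $n$ has structure $e$ along a map that sends $d\in D$ to a
point of level $n$ and colour $d$. The shape of this point is the head of the
list if $d=0$, its tail if $d=1$, and the empty list otherwise. For the empty
list, all these shapes are the empty list.
\item The letters $\la_i,\lb_i$ of level $0$ have the same structure as the
empty list of level $0$.
\item For $n\ge1$, the letter $\la_i$ at level $n$ has structure $t$ along
$x\mapsto(\sigma^i_x,n-1,0)$. The letter $\lb_i$ at level $n$ has structure $s$
along $y\mapsto(\sigma^i_y,n-1,0)$.
\item $L(\bar Z)$ holds at the letter $*_i$ of level $n$ iff
$\rho\models L(g_k^{-1}[\bar Z])$ for almost all $k$, where
$g_k(x,y)=(\sigma^i_{xy},n-1+k,0)$.
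\end{itemize}
The formula $\at_h\chi$ holds at a list of length at least $h$ iff $\chi$ holds
at its $h$-th entry, taken at the same level and with colour $0$.

\begin{lem}\label{lem:false}
The formula $\delta$ is false at every letter $*_i$.
\end{lem}

\begin{proof}
Read $P_j,Q_j$ as $P_j^\mu,Q_j^\mu$. We show by induction on $n$ that at level
$n$, every $\la_j$ satisfies $P_j$ and every $\lb_j$ satisfies $Q_j$. At level
$0$ this holds by the choice of $p$ and $q$. If it holds at level $n$, then at
that level $\sigma^i_x$ satisfies $u^i_x$, $\sigma^i_y$ satisfies $u^i_y$, and
$\sigma^i_{xy}$ satisfies both. Since $t\models\varphi$ and $s\models\psi$, the
claim follows for level $n+1$. By \eqref{eq:rho}, every $*_i$ then satisfies
both $\varphi[u^i]$ and $\psi[u^i]$, and hence both $P_i$ and $Q_i$.
\end{proof}

\subsection{The rank-1 axioms hold}

In evaluation games on $W$, we may describe Eloise's move at a point with a
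structure on $J$ as a tuple of subsets of $J$. At a letter $*_i$, her move is a
tuple $\bar C$ with $\rho\models L(\bar C)$ together with a set $K\in\uf$, and
Abelard also picks some $k\in K$. Every legal move contains one of this form.
Each level carries only finitely many positions.

Given a game, with $f$ and $\sig$ as in Fact~\ref{fact:sig}, call a level $\ell$
\emph{recurrent} if for almost all $k$, every position at level $\ell$ has
signature at most that of the corresponding position at level $\ell+k$.

\begin{lem}\label{lem:rec}
For every integer $n$, the level $n+k$ is recurrent for almost all $k$.
\end{lem}

\begin{proof}
It suffices to consider one subformula, shape and colour. Let $g(\ell)$ be the
signature of the corresponding position at level $\ell$. If the claim fails,
then $\uf$ contains the set $K$ of those $k$ for which $g(n+k+k')<g(n+k)$ for
almost all $k'$. Choose $k\in K^\star$ with $g(n+k)$ least. Some
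$k+k'\in K^\star$ then has a smaller value, a contradiction.
\end{proof}

The next lemma and Lemma~\ref{lem:short} are proved by simulation. Alongside the
\emph{real} play, Eloise conducts a \emph{shadow} play in $W$ according to $f$.
The two plays always have the same subformula and colour, and non-modal moves
are copied. Suppose that at a modal formula the shadow point uses a structure
$r$, the real point uses $r'$, and $r\sim_Er'$. If $f$ chooses $\bar A$, then
Eloise plays $E[\bar A]$ in the real play. When Abelard picks $j$ and an element
of $E[A_j]$, she lets him pick an $E$-related element of $A_j$ in the shadow. We
call this \emph{passing along $E$}. The relations we use are identities, $R$,
$\pi_1$, $\pi_2$ and their converses.

\begin{lem}\label{lem:refine}
Let $\ell\ge1$, let $\ell-1$ be recurrent in the game for $\chi$, and let
$\tau\sqsubseteq\sigma$. If $\chi$ holds at $(\tau,\ell,d)$, then it holds at
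$(\sigma,\ell,d)$.
\end{lem}

\begin{proof}
The real play starts at $(\sigma,\ell,d)$ and the shadow at $(\tau,\ell,d)$. We
omit colours, and reuse $\sigma,\tau,\ell$ for the current values. Eloise keeps
the plays in one of two modes.
\begin{itemize}
\item[(I)] The real point is $(\sigma,\ell)$ and the shadow point is
$(\tau,\ell)$, where $\tau\sqsubseteq\sigma$, $\ell\ge1$, and $\ell-1$ is
recurrent.
\item[(II)] The real point is $(\sigma,\ell)$ and the shadow point is
$(\tau,\ell+k_0)$, where $\sigma\sqsubseteq\tau$. Here $k_0$ is a provisional
member of a set $K\in\uf$. For every $k\in K$, the signatures at level $\ell$
are at most those at level $\ell+k$, and replacing $k_0$ with $k$ from the start
of the present phase gives again a play according to $f$.
\end{itemize}
If $\sigma=\tau$, the real position is winning in either mode, and Eloise
switches to $f$. So let $\sigma\ne\tau$. Then neither point is a letter $\la_i$
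or $\lb_i$ of level $0$, so the two points satisfy the same variables. At a
modal formula there are three cases. We treat $\la_i$; the case of $\lb_i$ is
symmetric.

If $\sigma$ and $\tau$ are lists, Eloise passes along the identity on $D$. This
preserves the mode.

Let $\tau=*_i$ and $\sigma=\la_i$, in mode (I). The strategy $f$ offers a tuple
and a set in $\uf$. Shrink this set to some $K\in\uf$ such that for $k\in K$ the
signatures at level $\ell-1$ are at most those at level $\ell-1+k$, and the
choices of $f$ at points of level $\ell-1+k$ other than $*$'s do not depend on
$k$. This is possible because $\ell-1$ is recurrent and there are only finitely
many patterns of such choices. Eloise picks $k_0\in K$ and passes along $\pi_1$.
The real play reaches $(\sigma^i_x,\ell-1)$ and the shadow reaches
$(\sigma^i_{xy},\ell-1+k_0)$. This is mode (II). The invariant on $K$ persists
during this phase, because the shadow can meet a $*$ only when $\sigma=\tau$.

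Let $\sigma=*_i$ and $\tau=\la_i$, in mode (II). Eloise passes along the
converse of $\pi_1$, and offers the set of those $k\in K$ for which $\ell-2+k$
is a recurrent level. This set is in $\uf$ by Lemma~\ref{lem:rec}. When Abelard
has picked $k$, she replaces $k_0$ with $k$ in the shadow. The real play reaches
$(\sigma^i_{xy},\ell-1+k)$ and the shadow reaches $(\sigma^i_x,\ell-1+k)$. This
is mode (I).

Each part of the shadow play is revised at most once. So if Eloise never
switches to $f$, the shadow is a play according to $f$ with the same sequence of
subformulas as the real play. In either case she wins.
\end{proof}

\begin{lem}\label{lem:axioms}
All substitution instances of $\Ax$ hold at all points of $W$.
\end{lem}

\begin{proof}
At points with a structure from $T$, this is one-step soundness. Consider $*_i$
at level $n$, and let $\bar\chi$ be the formulas substituted into an axiom.
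Apply Lemmas~\ref{lem:rec} and~\ref{lem:refine} to these formulas and their
negations. For almost all $k$, each of them has the same truth value at all
arrays of level $n-1+k$ and colour $0$, since every array refines the array of
$*$'s. For such $k$, each argument of a modal operator in the axiom is true at
all of these arrays or at none. By \eqref{eq:rho}, each of the finitely many
modal subformulas of the axiom therefore has the same truth value at
$(*_i,n)$ as at $(\la_i,n+k)$, for almost all $k$. The axiom holds at the
latter points, so it holds at the former.
\end{proof}

\subsection{Short valid formulas hold}

\begin{lem}\label{lem:short}
Let $\zeta$ have size less than $2^N$. If a substitution instance of $\zeta$
holds at some point of $W$, then $\zeta$ is satisfiable in a $T$-coalgebra.
\end{lem}

\begin{proof}
Let $\bar\chi$ be the substituted formulas. Interpret the variables of $\zeta$
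in $W$ by the extensions of the $\bar\chi$, and let $f$ and $\sig$ belong to the
resulting game for $\zeta$. We will replace the structure of each $*$ by a
structure from $T$, in such a way that Eloise still wins.

\emph{Choice of levels.} Call $\ell\ge1$ \emph{good} if $\ell$ and $\ell-1$ are
recurrent in the game for $\zeta$ and in the games for the $\bar\chi$ and their
negations. At a good level, Lemma~\ref{lem:refine} shows that the values of the
variables of $\zeta$ do not change when all letters of a shape are replaced by
$*$'s. By recurrence, they also agree with the values at almost all levels
$\ell+k$. For each $n$ we choose $k(n)$ such that, with $\hat n=n+k(n)$:
\begin{enumerate}
\item[(i)] $k(n)$ lies in every set $K$ that $f$ offers at a $*$ of level $n$ or
$n+1$;
\item[(ii)] the levels $\hat n-N-1,\dots,\hat n$ are good;
\item[(iii)] if $n$ is good, then the signatures at level $n$ are at most those
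at level $\hat n$, and corresponding points at the two levels satisfy the same
variables.
\end{enumerate}
Each condition holds for almost all choices.

\emph{A free index.} Fix $n$. Call a row \emph{simple} if exactly one entry is
not a $*$; the index of that entry is the \emph{index} of the row. Let
$\zeta_1,\dots,\zeta_z$ be the subformula occurrences of $\zeta$. For
$v=1,\dots,z$ in turn, consider the simple rows whose index differs from those
of $\alpha_1,\dots,\alpha_{v-1}$. Among them choose $\alpha_v$ such that the
signature of $\zeta_v$ at $(\alpha_v,\hat n-N,0)$ is least. As the indices are
distinct, some row $\alpha$ refines all the $\alpha_v$. As $z<2^N$, some index
$j=j_1\cdots j_N$ has not been used. Both simple rows of index $j$ were
available at every step. So for $\zeta_v$, the row $\alpha_v$ has signature at
most that of either of them.

\emph{Genuine amalgams.} Fix also $i\in I$, and put $i_0=i$ and
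$i_{r+1}=i_rj_{r+1}$, so that $i_N=j$. For $r<N$ we introduce a fresh letter
$\circledast_r$ of index $i_r$ at level $\hat n-r$, with successors at level
$\hat n-r-1$ and of colour $0$:
\begin{itemize}
\item if $j_{r+1}=1$, it has structure $t$ along
$x\mapsto\sigma^{i_r}_{\{x\}\cup R[x]}$;
\item if $j_{r+1}=0$, it has structure $s$ along
$y\mapsto\sigma^{i_r}_{\{y\}\cup R^{-1}[y]}$.
\end{itemize}
Conflicts within $\{x\}\cup R[x]$ lie in $Y$, and conflicts within
$\{y\}\cup R^{-1}[y]$ lie in $X$. In both cases double entries therefore occur
only in column $i_{r+1}$. If $r+1<N$, we fill them with $\circledast_{r+1}$. If
$r+1=N$, we replace every row that has a double entry by $\alpha$.

The non-empty lists formed in this way, and their non-empty final segments, are
added as fresh points with the usual list structure. A fresh point satisfies the
same variables as the point of $W$ with the same level and colour in which all
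letters are $*$'s. Finally, $*_i$ at level $n$ keeps its valuation but receives
the structure and the successors of $\circledast_0$. Doing this for all $n$ and
$i$ produces a $T$-coalgebra $W'$.

Each of $t$, $s$ and $\rho$ is related to the structure of $\circledast_r$ by an
identity, by $R$ or its converse, or by a projection. Take the successors of
$t$, $s$ and $\rho$ to be the arrays $\sigma^{i_r}_x$, $\sigma^{i_r}_y$ and
$\sigma^{i_r}_{xy}$. Then related successors have the form
$\sigma^{i_r}_{\Gamma}$ and $\sigma^{i_r}_{\Gamma'}$ with
$\Gamma\subseteq\Gamma'$. We call passing along this relation \emph{passing to
$\circledast_r$}. We regard a double entry as refining all three letters of its
index.

\emph{The simulation.} The real play is in $W'$ and the shadow is in $W$. Both
start at the point where $\zeta$ holds. There are again two modes.
\begin{itemize}
\item[(I)] The two points are equal. Alternatively, they have the same level
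$\ell$, the real shape refines the shadow shape, and
$\hat n-N\le\ell<\hat n$ for some $n$.
\item[(II)] The real point is $(\sigma,\ell)$ and the shadow point is
$(\tau,\hat\ell)$, where $\sigma\sqsubseteq\tau$ are shapes of $W$ and $\ell$ is
good.
\end{itemize}
In both modes the two points satisfy the same variables, by (ii) and (iii).

In mode (I), a copy of $\alpha$ counts as the row that it replaces until the
play enters it. At that moment the shadow row consists of $*$'s or is simple of
index $j$. In the latter case Eloise exchanges it for $\alpha_v$, where
$\zeta_v$ is the current subformula. Either way, $\alpha$ now refines the shadow
row. In mode (II), as soon as $\sigma=\tau$, she exchanges the shadow point for
$(\sigma,\ell)$ and returns to mode (I). Neither exchange increases the
signature. At modal formulas she proceeds as follows.
\begin{itemize}
\item If both points are lists, or both are the same letter $\la_i$ or $\lb_i$,
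she passes along the identity. The mode is preserved.
\item In mode (I), if both points are $*_i$ at level $\ell$, she uses $k(\ell)$
in the shadow, as (i) permits, and passes to $\circledast_0$. Both plays reach
level $\hat\ell-1$, in mode (I).
\item In mode (I), if the real letter is $\circledast_r$ and the shadow letter
is not a $*$, she passes to $\circledast_r$. The plays stay in mode (I).
\item In mode (I), suppose that the shadow letter is a $*$ of level $\ell$ and
the real letter is not a $*$. Then $\ell-1$ is good by (ii). She uses
$k(\ell-1)$ in the shadow, as (i) permits, so that the shadow reaches level
$\widehat{\ell-1}$. If the real letter is $\la_i$ or $\lb_i$, she passes along
$\pi_1$ or $\pi_2$, and the plays enter mode (II). If it is $\circledast_r$, she
passes to $\circledast_r$. Using (iii), she then exchanges the shadow point for
the corresponding point of level $\ell-1$, which restores mode (I).
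\item In mode (II), if the real letter is $*_i$ at level $\ell$ and the shadow
letter is $\la_i$ or $\lb_i$ at level $\hat\ell$, she passes to $\circledast_0$.
Both plays reach level $\hat\ell-1$, in mode (I).
\end{itemize}
These cases are exhaustive. The shadow follows $f$ up to exchanges that do not
increase the signature, so by Fact~\ref{fact:sig} Eloise wins it. Hence she wins
the real play, and $\zeta$ is satisfied in $W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.2]
The negation of a member of $\Theta$ is unsatisfiable in $T$-coalgebras and has
size less than $2^N$. By Lemma~\ref{lem:short}, all instances of $\Theta$ in the
supposed derivation of $\delta$ therefore hold throughout $W$. By
Lemma~\ref{lem:axioms}, so do all instances of $\Ax$. Hence every line of the
derivation holds throughout $W$. This contradicts Lemma~\ref{lem:false}.
\end{proof}

\section{Examples}

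In each example, the criterion comes down to a short calculation with finite
sets.

\begin{exa}[Kripke frames]
For $T=\Pow$ and $\Lambda=\{\Diamond\}$, we have $t\sim_Rs$ iff
$R\cap(t\times s)$ is full between $t$ and $s$. This set is then an amalgam. So
the criterion holds, in agreement with Walukiewicz's theorem.
\end{exa}

\begin{exa}[Bounded branching]
Let $TX$ consist of the subsets of $X$ with at most $n$ elements, and let
$\Lambda=\{\Diamond\}$. A one-step complete axiomatisation is given by $K$ and
\[
\mathrm{alt}_n:\qquad\neg\bigwedge_{i=0}^n\Diamond\Big(p_i\wedge\bigwedge_{j\ne i}\neg p_j\Big).
\]
An amalgam is a set of at most $n$ edges that covers all vertices of the
bipartite graph $R\cap(t\times s)$. If $n\le2$ and there are no isolated
vertices, such a set exists. So Kozen's system with $\mathrm{alt}_n$ is
complete.

For $n\ge3$, take $t=X=\{x_1,\dots,x_n\}$, $s=Y=\{y_1,\dots,y_n\}$ and
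\[
R=\{(x_1,y_1),(x_1,y_2),(x_2,y_3),(x_3,y_3)\}\cup\{(x_i,y_i)\mid 4\le i\le n\}.
\]
Then $t\sim_Rs$, but all $n+1$ edges are needed. So for $n\ge3$, no finite set
of axioms is complete with Kozen's rules. Yet $\Lambda$ is finite and
separating, and $T$ weakly preserves inverse limits of surjective
$\omega$-cochains, so the underlying modal logic falls under the canonical model
theorem of \cite{SP09}.
\end{exa}

\begin{exa}[Bounded grades]
Interpret the operators `at least $j$ successors', for $1\le j\le k$, over
multisets. Let $k\ge2$. Take $|X|=k$, $|Y|=k+1$ and $R=X\times Y$, and let $t$
and $s$ give every point multiplicity $1$. Then $t\sim_Rs$. The theories of $t$
and $s$ determine these multiplicities, so an amalgam would have total
multiplicity both $k$ and $k+1$. Hence the graded $\mu$-calculus with grades up
to $k$ is not finitely axiomatisable with the Kozen--Park rules. With all grades
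available, the Kozen--Park system is complete \cite{ESV19}. Thus some valid
formulas can be derived only by using larger grades than they contain.
\end{exa}

\begin{exa}[Monotone logics]
Let $TX$ be the set of upward closed families of subsets of $X$, with the usual
operator $\Box$. Here the family $\rho$ of Section~\ref{sec:neg} is itself an
amalgam, which recovers a result of \cite{ESV19}.

Now restrict to families in which any two members intersect, corresponding to
the axiom $\neg(\Box p\wedge\Box\neg p)$. For $A\in t$ and $B\in s$, the set
$R[A]\in s$ meets $B$. So $\rho$ is again such a family. For the self-dual logic
with $\Box p\leftrightarrow\neg\Box\neg p$, the families are the maximal
intersecting ones, and any maximal intersecting extension of $\rho$ is an
amalgam. The Kozen--Park system is therefore complete in both cases.
\end{exa}

\begin{exa}[Probability thresholds]
The negative half also applies without local finiteness. Let $\Lambda$ be any
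set of operators $L_a$, read `with probability at least $a$', with $a$ rational.
Suppose that it contains some $L_a$ with $0<a<1$. Let $X=Y$ consist of the
$(b_1,b_2,b_3,b_4)\in\{0,1\}^4$ with $b_1+b_2=b_3+b_4$, and let $R$ be agreement
on $(b_1,b_2)$. Let $\varphi$ say that the events $b_3=1$ and $b_4=1$ both have
probability at least $a$. Let $\psi$ say that both have probability less than
$a$. These formulas are incompatible, as one sees from the expectation of
$b_1+b_2$.

Choose a distribution of $(b_1,b_2)$ in which this expectation is $2a$ and every
non-trivial event has irrational probability. One exists because the indicator
of a non-trivial event is not an affine function of $b_1+b_2$. Given a finite
$\Lambda_0$, a nearby distribution with smaller expectation satisfies the same
$\Lambda_0$-atoms. Extend the two distributions to $t$ and $s$ by choosing
$(b_3,b_4)$ uniformly among the admissible pairs. Then $t\models\varphi$,
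$s\models\psi$ and $t\sim_Rs$ for $\Lambda_0$. So there is no interpolant, and
Theorem~\ref{thm:main}.2 applies.
\end{exa}

\begin{rem}
Suppose that $\Lambda$ is locally finite and separating in the sense of
\cite{SP09}, so that elements of $TX$ are determined by their theories. Let $R$
be the pullback of surjections $X\to Z\leftarrow Y$ between finite sets. If $t$
and $s$ have the same image in $TZ$, then $t\sim_Rs$. By
Corollary~\ref{cor:main}, completeness of the Kozen--Park system therefore
forces $T$ to preserve such pullbacks weakly. This complements the role that
weak preservation of inverse limits plays for strong completeness.
\end{rem}

\section{Conclusion}

For locally finite sets of monotone modalities, we have characterised
completeness of the Kozen--Park axiomatisation by a property of the one-step
logic, and shown that a failure cannot be repaired by finitely many axioms. For
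these logics this answers the question of Schr\"oder and Venema. It also gives a
converse to the theorem of Enqvist, Seifan and Venema: whenever the system is
complete, the modalities acquire a disjunctive basis once supports are added.

Two limits of the result should be noted. First, without local finiteness we
have shown only that monotone one-step interpolation is necessary. The proof of
Theorem~\ref{thm:main}.1 shows that a disjunctive basis over $M$ is sufficient,
and we do not know whether interpolation alone is. Second, the negative half
concerns additional axioms and says nothing about additional rules. It also
remains open how the criterion should be adapted to operators with non-monotone
arguments, such as conditionals, and to frame conditions beyond rank~1.

\begin{thebibliography}{99}
\small

\bibitem{CKP11} C.~C\^irstea, C.~Kupke and D.~Pattinson.
EXPTIME tableaux for the coalgebraic $\mu$-calculus.
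\emph{Log.\ Methods Comput.\ Sci.} 7(3), 2011.

\bibitem{EJ91} E.~A.~Emerson and C.~S.~Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, pp.~368--377.

\bibitem{ESV16} S.~Enqvist, F.~Seifan and Y.~Venema.
Completeness for coalgebraic fixpoint logic.
In \emph{CSL 2016}.

\bibitem{ESV19} S.~Enqvist, F.~Seifan and Y.~Venema.
Completeness for $\mu$-calculi: a coalgebraic approach.
\emph{Ann.\ Pure Appl.\ Logic} 170(5):578--641, 2019.

\bibitem{EV19} S.~Enqvist and Y.~Venema.
Disjunctive bases: normal forms and model theory for modal logics.
\emph{Log.\ Methods Comput.\ Sci.} 15(1), 2019. Corrected version:
arXiv:1710.10706.

\bibitem{GS13} D.~Gor\'in and L.~Schr\"oder.
Simulations and bisimulations for coalgebraic modal logics.
In \emph{CALCO 2013}.

\bibitem{HS12} N.~Hindman and D.~Strauss.
\emph{Algebra in the Stone--\v Cech Compactification}. 2nd edition,
De Gruyter, 2012.

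\bibitem{Kozen83} D.~Kozen.
Results on the propositional $\mu$-calculus.
\emph{Theoret.\ Comput.\ Sci.} 27:333--354, 1983.

\bibitem{Pattinson03} D.~Pattinson.
Coalgebraic modal logic: soundness, completeness and decidability of local
consequence.
\emph{Theoret.\ Comput.\ Sci.} 309:177--193, 2003.

\bibitem{Schroder07} L.~Schr\"oder.
A finite model construction for coalgebraic modal logic.
\emph{J.\ Log.\ Algebr.\ Program.} 73:97--110, 2007.

\bibitem{SP09} L.~Schr\"oder and D.~Pattinson.
Strong completeness of coalgebraic modal logics.
In \emph{STACS 2009}, pp.~673--684.

\bibitem{SV18} L.~Schr\"oder and Y.~Venema.
Completeness of flat coalgebraic fixpoint logics.
\emph{ACM Trans.\ Comput.\ Log.} 19(1), 2018. arXiv:1004.2717.

\bibitem{SSP17} F.~Seifan, L.~Schr\"oder and D.~Pattinson.
Uniform interpolation in coalgebraic modal logic.
In \emph{CALCO 2017}.

\bibitem{SE89} R.~S.~Streett and E.~A.~Emerson.
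An automata theoretic decision procedure for the propositional mu-calculus.
\emph{Inform.\ and Comput.} 81:249--264, 1989.

\bibitem{Wal00} I.~Walukiewicz.
Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus.
\emph{Inform.\ and Comput.} 157:142--182, 2000.

\bibitem{Wal02} I.~Walukiewicz.
Monadic second-order logic on tree-like structures.
\emph{Theoret.\ Comput.\ Sci.} 275:311--346, 2002.

\end{thebibliography}
\end{document}
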